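\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol}

\title{Undecidability of Quadratic Positivity for\\ Stable Nearly Linear Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearly linear recurrence is a linear recurrence that is perturbed at each step by a bounded disturbance. Its Positivity Problem asks whether all reachable states lie in a halfspace. We study the same question for an ellipsoid. Our main result is that this problem is undecidable, already for one fixed stable recurrence with rational coefficients and zero initial values. Hence no algorithm can determine whether the Euclidean peak-to-peak gain of a stable single-input linear time-invariant system is at most $1$. Along a pencil of rational ellipsoids, the parameter at which containment ceases to hold can be any upper semicomputable number in $[0,1]$, so in general it cannot even be approximated. The proof stores the unknowns of a Diophantine equation in the digits of the time at which a control switches. We also show that inclusion between the reachable output sets of two stable systems is undecidable.
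\end{abstract}

\paragraph*{AI statement.}
This paper was written by an AI system. The proofs have not been machine-checked.

\section{Introduction}
\subsection{Main Results}
Let $f(x)=x^d-a_{d-1}x^{d-1}-\cdots-a_0$ have rational coefficients, with $a_0\neq0$. We consider the real sequences that satisfy the \emph{nearly linear recurrence}
\begin{equation}
-1\le u_{n+d}-a_{d-1}u_{n+d-1}-\cdots-a_0u_n\le 1\quad(n\in\N),
\qquad u_0=\cdots=u_{d-1}=0 .
\label{eq:nearly}
\end{equation}
Such sequences are \emph{nearly linearly recurrent sequences (NLRS)} in the sense of Akiyama, Evertse, and Peth\H{o}~\cite{AEP}. We say that $f$ is \emph{stable} if all its roots have absolute value less than one. The vectors $\bs x_n:=(u_{n+d-1},\ldots,u_n)^\top$ are then the states of a stable linear time-invariant (LTI) system that starts at the origin and has one input, ranging over $[-1,1]$.

Shirmohammadi and Worrell~\cite{SW} introduced the Positivity Problem for NLRS and solved it at order two. This is the problem of verifying a linear inequality on all reachable states. Here we move to quadratic inequalities. Call a positive definite quadratic form $Q$ on $\R^d$ \emph{safe} for $f$ if
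\[
1-Q(\bs x_n)\ge 0\qquad\text{for every solution of~\eqref{eq:nearly} and every }n\in\N .
\]
The \emph{Quadratic Positivity Problem} asks whether a given positive definite form with rational coefficients is safe. For exact linear recurrences, a quadratic inequality is just another instance of Positivity, because linear recurrence sequences (LRS) are closed under products. This reduction is not available for NLRS.

Our main result, Theorem~\ref{thm:main}, is that there is a single stable polynomial $f$ for which the Quadratic Positivity Problem is undecidable. Every root of $f$ has a power that is a positive rational number. Such recurrences form the elementary case of~\cite{SW}, in which linear inequalities can be checked without any number theory. The theorem also identifies the numbers that arise as the last safe parameter in a pencil $(1-\lambda)Q_0+\lambda Q_1$ of rational forms: they are exactly the upper semicomputable numbers in $[0,1]$.

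In control-theoretic terms, the threshold problem for the peak-to-peak gain, with outputs measured in the Euclidean norm, is undecidable (Corollary~\ref{cor:gain}). In~\cite{SW} the gain of a planar system is compared with a threshold by showing that the gain is transcendental, so that the two cannot be equal. For our systems the squared gain is always rational and can be computed to any precision, yet equality with the threshold cannot be recognised.

A second undecidability result involves only linear data: one cannot decide whether every limiting output of one stable single-input system is a limiting output of another (Theorem~\ref{thm:inclusion}). We do not settle the Positivity Problem of~\cite{SW} itself at arbitrary order; see Section~\ref{sec:conclusion}.

\subsection{Technical Contributions}
The reachable set of a stable system can be approximated to any precision. Undecidability must therefore come from ellipsoids that touch its closure. The following example shows the kind of contact that we use.

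\begin{example}
Consider the planar LTI system
\[
\bs y_{n+1}=\begin{pmatrix}1/2&0\\0&1/4\end{pmatrix}\bs y_n+s_n\begin{pmatrix}1/2\\3/4\end{pmatrix},
\qquad s_n\in[0,1],\qquad \bs y_0=0 .
\]
Apply the control $1$ for a long time, and then the control $0$ for $j$ steps. In the limit one arrives at the point $(2^{-j},4^{-j})$. These points lie on a parabola and accumulate at its vertex. The calculation in Lemma~\ref{lem:switch} shows that all reachable points lie on or above the parabola, and that a sequence of controls in $\{0,1\}$ leads to the parabola only if it has this single-switch form. Thus a convex quadratic inequality can force the controls to represent an integer $j$.
\end{example}

By interleaving several such systems we obtain several integer variables, and we would like to test a polynomial equation on them. There are two obstacles. Stability means that a switching time $j$ is visible only through exponentially small quantities, such as $j^i2^{-j}$. Moreover, each term of a quadratic form involves at most two switching times, so we cannot multiply through to bring all terms to the same scale.

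Our main technical contribution is an encoding that avoids both obstacles. All switching times are placed close to one large time $J$, and the unknowns are represented by the \emph{positions of the non-zero digits of $J$}. Expanding a power of $J$ adds these positions to one another. In this way two linear equations on the state enforce all the additive relations that are needed to equalise the scales. The outcome, Theorem~\ref{thm:encode}, is that nonnegativity of a polynomial on $\Z^p$ is equivalent to safety of a form that depends affinely on the polynomial.

\subsection{Related Work}
Fijalkow, Ouaknine, Pouly, Sousa-Pinto, and Worrell~\cite{FOPSW} proved that LTI reachability is undecidable when the control set may be a finite union of affine subspaces. They also proved that reachability of a polytope from the origin is decidable when the matrix is stable, one of its powers has real spectrum, and the control set is a polytope containing $0$ in its relative interior. All systems in our theorems belong to the latter class.

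Two recent preprints~\cite{Bac,HJ}, building on the announced proof of Vojta's conjecture~\cite{OAI}, decide Positivity for LRS of any order with distinct characteristic roots, and~\cite{Bac} also decides the Skolem Problem. Another~\cite{Loops} decides termination of linear constraint loops over the reals, a problem that includes the uninitialised existential variant of Positivity described in~\cite{SW}. We use none of these results.

Peak gain is a classical measure of performance~\cite{BB}. It is commonly bounded by enclosing the reachable set in an ellipsoid, both in control theory~\cite{ANP} and in the static analysis of digital filters~\cite{Feret}. At a fixed time horizon the reachable set is a zonotope. Maximising the Euclidean norm over a zonotope is NP-hard~\cite{BGKL}, and inclusion of zonotopes is coNP-complete~\cite{KA}. In those results the dimension grows, whereas here the dimension is fixed and the horizon is unbounded.

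Hilbert's Tenth Problem has been reduced before to problems about matrix powers~\cite{BHHKP} and to equations in several independently indexed LRS~\cite{DM}. Those reductions represent integers by polynomial sequences, which a stable system cannot produce. The device of packing a tuple into one integer, and reading its monomials from a power of that integer, goes back to Matiyasevich (see~\cite{Jones}). There the unknowns are the values of the digits; here they are the positions.

\section{Undecidability of Quadratic Positivity}
In this section we derive the main results from Theorem~\ref{thm:encode}, which is proved in Sections~\ref{sec:switch} and~\ref{sec:encode}.

\subsection{Diophantine Sets}
The only substantial external result that we need is the Davis--Putnam--Robinson--Matiyasevich theorem. The uniform version below follows from the existence of a universal Diophantine equation~\cite{Jones,Mat}, using Lagrange's four-square theorem to pass from $\N$ to $\Z$.

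\begin{theorem}
There are integers $p,\delta_0\ge2$ with the following property. For every recursively enumerable set $S\subseteq\Z^2$ there is $P\in\Z[\xi_1,\ldots,\xi_p]$, of degree at most $\delta_0$, such that $S$ is the projection of $\{\bs\xi\in\Z^p:P(\bs\xi)=0\}$ onto the first two coordinates.
\label{thm:DPRM}
\end{theorem}

A real number $\Omega$ is \emph{upper semicomputable} if the set of rationals greater than $\Omega$ is recursively enumerable. Such a number need not be computable.

\subsection{Matrix-Power Formulation}
\label{sec:matrix}
Let $f$ be stable and let $A$ be its companion matrix, with first row $(a_{d-1},\ldots,a_0)$. As in~\cite{SW}, we rewrite~\eqref{eq:nearly} as
$\bs x_0=0$ and $\bs x_{n+1}\in A\bs x_n+[-1,1]\,\bs e_1$.
For a \emph{control sequence} $r\in[-1,1]^{\N}$, indexed backwards from the present, put
\[
\bs x(r):=\sum_{k=0}^\infty r_kA^k\bs e_1 .
\]
The reachable states are the points $\bs x(r)$ with $r$ finitely supported. Their closure is the compact convex set
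$\mathcal R_f:=\{\bs x(r):r\in[-1,1]^\N\}$.
We record two standard facts.
\begin{itemize}
\item[(F1)] A positive definite form $Q$ is safe if and only if $Q(\bs x(r))\le1$ for all $r\in\{-1,1\}^\N$. Indeed, safety means that $Q\le 1$ on $\mathcal R_f$. Every control sequence is the mean of a random sequence of signs, so Jensen's inequality applies.
\item[(F2)] The map $\bs c\mapsto(\bs c^\top A^k\bs e_1)_{k\ge0}$ is an isomorphism from $\Q^d$ to the space of rational sequences satisfying the linear recurrence with characteristic polynomial $f$. This holds because $\bs e_1,A\bs e_1,\ldots,A^{d-1}\bs e_1$ form a basis.
\end{itemize}

\subsection{The Reduction}
For $p,\delta\ge1$, let $\mathcal W$ be the set of real polynomials in $\xi_1,\ldots,\xi_p$ that have degree at most $\delta$ and all coefficients in $[-1,1]$.

\begin{theorem}
For all $p,\delta\ge1$ there exist a stable polynomial $f\in\Q[x]$, each of whose roots has a positive rational power, and an affine map $W\mapsto Q_W$, defined over $\Q$, from $\mathcal W$ to the positive definite forms on $\R^{\deg f}$, such that
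\[
Q_W\text{ is safe for }f\quad\Longleftrightarrow\quad W(\bs\xi)\ge0\text{ for all }\bs\xi\in\Z^p .
\]
\label{thm:encode}
\end{theorem}

Given positive definite forms $Q_0,Q_1$ with $Q_0$ safe, the parameters $\lambda\in[0,1]$ for which $(1-\lambda)Q_0+\lambda Q_1$ is safe form a closed interval containing $0$. We call its right endpoint the \emph{critical parameter} of the pair.

\begin{theorem}
There is a stable polynomial $f\in\Q[x]$, each of whose roots has a positive rational power, for which the following hold.
\begin{enumerate}
\item The Quadratic Positivity Problem for $f$ is $\Pi^0_1$-complete, and in particular undecidable.
\item The critical parameters of pairs of rational forms are exactly the upper semicomputable numbers in $[0,1]$.
\end{enumerate}
\label{thm:main}
\end{theorem}
\begin{proof}
Take $p,\delta_0$ from Theorem~\ref{thm:DPRM} and apply Theorem~\ref{thm:encode} with $\delta:=2\delta_0+2$. A form is unsafe exactly when it exceeds $1$ at $\bs x(r)$ for some finitely supported rational control sequence $r$. Hence the unsafe rational forms are recursively enumerable. This places the problem in $\Pi_1^0$ and shows that critical parameters are upper semicomputable.

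For Item 1, let $\mathcal H\subseteq\N$ be the halting set and let $P$ represent $\mathcal H\times\Z$. Given $a\in\N$, the polynomial $2P(a,\xi_2,\ldots,\xi_p)^2-1$ is nonnegative on $\Z^p$ if and only if $a\notin\mathcal H$. Divide it by a positive integer to obtain $W\in\mathcal W$. Then $Q_W$ is computable from $a$, and it is safe if and only if $a\notin\mathcal H$.

For Item 2, let $\Omega\in[0,1]$ be upper semicomputable, and let $P$ represent the set of pairs $(\xi_1,\xi_2)$ such that $\xi_1^2/(1+\xi_2^2)>\Omega$. For $\lambda\in[0,1]$ put
\[
W_\lambda:=\varepsilon\left(\xi_1^2+(1+\xi_2^2)(P^2-\lambda)\right),
\]
where the rational $\varepsilon>0$ is so small that every $W_\lambda$ lies in $\mathcal W$. At an integer point, $W_\lambda$ is negative if and only if $P=0$ and $\xi_1^2/(1+\xi_2^2)<\lambda$. The numbers $\xi_1^2/(1+\xi_2^2)$ are dense in $[0,\infty)$, so such a point exists if and only if $\lambda>\Omega$. Since $Q_{W_\lambda}=(1-\lambda)Q_{W_0}+\lambda Q_{W_1}$, the pair $Q_{W_0},Q_{W_1}$ has critical parameter $\Omega$.
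\end{proof}

Write $\|\cdot\|$ for the Euclidean norm. The \emph{peak-to-peak gain} of the system with output matrix $C$ is $\gamma(C):=\max\{\|C\bs x\|:\bs x\in\mathcal R_f\}$.

\begin{corollary}
Let $f$ be as in Theorem~\ref{thm:main}. For every rational matrix $C$, the number $\gamma(C)^2$ is rational and can be approximated effectively to any precision. However, it is undecidable whether $\gamma(C)\le1$.
\label{cor:gain}
\end{corollary}
\begin{proof}
By diagonalising over $\Q$ and writing each coefficient as a sum of four rational squares, we can express a positive definite rational form as $\|C\bs x\|^2$ with $C$ rational. This gives undecidability. For approximation, truncate the series $\bs x(r)$ and maximise over the finitely many remaining choices of signs.

For rationality, let the maximum be attained at $\bs x^*$ and put $v_k:=(C\bs x^*)^\top CA^k\bs e_1$. Some power of $A$ has positive real spectrum, so $r_k:=\operatorname{sign}(v_k)$ is ultimately periodic and $\bs x(r)$ is a rational point. This point maximises $\bs x\mapsto(C\bs x^*)^\top C\bs x$ on $\mathcal R_f$. The Cauchy--Schwarz inequality now gives $\|C\bs x(r)\|\ge\|C\bs x^*\|$, so the gain is attained at $\bs x(r)$.
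\end{proof}

\subsection{Overview of the Proof of Theorem~\ref{thm:encode}}
We divide time into residue classes, which act as independent input channels. The proof then has three steps.

First, we construct a strictly concave quadratic function $D$ that measures how far a channel is from having a single switch. A channel that switches only at time $j$ supplies the numbers $j^iB^{-\ell j}$ as coordinates of the state, where $B$ is a fixed base.

Second, we relate the switching times of different channels. Suppose for illustration that one channel switches at time $J=B^{m_0}+8B^{m_1}$. Then
\begin{align*}
JB^{-J}&=B^{-(J-m_0)}+8B^{-(J-m_1)},\\
J^2B^{-J}&=B^{-(J-2m_0)}+16B^{-(J-m_0-m_1)}+64B^{-(J-2m_1)} .
\end{align*}
These are linear equations in the coordinates of six channels. For large $B$, they force the last three switching times to form an arithmetic progression, whose difference $m_1-m_0$ is an arbitrary integer. With more digits and a higher power of $J$, we obtain many pairs of times $j,j'$ with the same sum. The terms $\pi(j'-j)B^{-5(j+j')}$, for polynomials $\pi$, are quadratic in the state and have a common exponential factor. We can choose them so that their sum is this factor times $W(\bs\xi)$, where $\xi_i=m_i-m_0$. The main estimate shows that, whenever the encoding is incorrect, the squared errors in the two equations dominate these terms.

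Third, we add these quadratic functions together and use one more channel to make the result homogeneous.

\section{Controls with a Single Switch}
\label{sec:switch}
Fix integers $h,L\ge1$ and $B\ge2^{h+1}$. In this section, the constants implied by $\ll$ depend only on $h$ and $B$.

\subsection{A Family of Recurrences}
Define
\begin{equation}
f(x):=\prod_{\ell=1}^{20}\left(x^L-B^{-\ell}\right)^{h\ell+1}.
\label{eq:f}
\end{equation}
This polynomial is stable, and the $L$-th power of each root is a positive rational number. Let $\mathcal G$ be the set of functions
\[
g_{\ell,i}(j):=j^iB^{-\ell j}\qquad(1\le\ell\le20,\ 0\le i\le h\ell)
\]
of an integer $j\ge1$, extended by $g_{\ell,i}(\infty):=0$. We call $\ell$ the \emph{level} of $g_{\ell,i}$. If $g\in\mathcal G$ has level at most $10$, then $g^2\in\mathcal G$.

Write $\Delta g(j):=g(j)-g(j+1)$. Since $g_{\ell,i}(j+1)/g_{\ell,i}(j)\le(2^h/B)^\ell\le1/2$, every $g\in\mathcal G$ satisfies
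\begin{equation}
0<g(j+1)\le \tfrac12g(j)\le\Delta g(j)\le g(j)\le1\qquad(j\ge1).
\label{eq:decay}
\end{equation}
For a bounded sequence $s=(s_j)_{j\ge1}$, put
\[
\langle s,g\rangle:=\sum_{j\ge1}s_j\,\Delta g(j).
\]

A \emph{channel} is a residue $\alpha\in\{0,\ldots,L-1\}$. The restriction of a control sequence $r$ to this channel is $r^{(\alpha)}:=(r_{L(j-1)+\alpha})_{j\ge1}$.

\begin{proposition}
There is a basis $(X_{\alpha,g})$ of the rational linear forms on $\R^{\deg f}$, indexed by channels $\alpha$ and functions $g\in\mathcal G$, such that
$X_{\alpha,g}(\bs x(r))=\langle r^{(\alpha)},g\rangle$
for every control sequence $r$.
\label{prop:coords}
\end{proposition}
\begin{proof}
A sequence satisfies the recurrence with characteristic polynomial $f$ if and only if its restriction to each channel lies in the span of $\mathcal G$. The operator $\Delta$ maps this span to itself, and does so injectively because the span contains no non-zero constant. Thus the sequences that equal some $\Delta g$ on one channel and vanish on all others form a basis of the solution space. Now apply (F2).
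\end{proof}

\subsection{Detecting a Single Switch}
Let $s=(s_j)_{j\ge1}$ be a binary sequence, that is, one with values in $\{0,1\}$. Its \emph{switching time} is the least $j$ with $s_j=1$, or $\infty$ if there is none. We call $s$ a \emph{step} if it is non-decreasing. A step with switching time $j$ has $\langle s,g\rangle=g(j)$. For $y\in\R^{\mathcal G}$ define
\[
D(y):=\sum_{g\text{ of level}\le10}\left(y_{g^2}-y_g^2\right)+\sum_{g\text{ of level}>10}\left(y_g-y_g^2\right).
\]
The quadratic part of $D$ is $-\|y\|^2$.

\begin{lemma}
Let $s$ be a binary sequence with switching time $j$, and put $y_g:=\langle s,g\rangle$ for $g\in\mathcal G$. Then:
\begin{enumerate}
\item $(y_g-g(j))^2\le D(y)$ for every $g$ of level $1$;
\item $|y_g-g(j)|\ll D(y)$ for every $g$ of level $5$;
\item if $s$ is a step and $j<\infty$, then $D(y)\ll j^{20h}B^{-11j}$.
\end{enumerate}
\label{lem:switch}
\end{lemma}
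\begin{proof}
For every $g$ we have
$\Delta(g^2)(k)=\Delta g(k)^2+2\sum_{l>k}\Delta g(k)\Delta g(l)$.
Since $s_k^2=s_k$, it follows for $g$ of level at most $10$ that
\begin{equation}
y_{g^2}-y_g^2=2\sum_{k<l}s_k(1-s_l)\,\Delta g(k)\,\Delta g(l)\ge0 .
\label{eq:inversions}
\end{equation}
We also have $0\le y_g\le g(1)\le1$ for every $g$. Hence all summands of $D(y)$ are nonnegative.

Suppose that $s$ is a step. Then Items 1 and 2 are trivial. The sums~\eqref{eq:inversions} vanish, so $D(y)$ is at most the sum of $g(j)$ over all $g$ of level greater than $10$. This gives Item 3.

Now suppose that $s$ is not a step, so that $j<\infty$. Put
\[
\theta_g:=g(j)-y_g=\sum_{l>j}(1-s_l)\Delta g(l).
\]
By~\eqref{eq:decay} we have $0\le\theta_g\le g(j+1)\le\Delta g(j)$. For $g$ of level $1$, the terms of~\eqref{eq:inversions} with $k=j$ give $D(y)\ge2\Delta g(j)\theta_g\ge\theta_g^2$. This proves Item 1.

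For Item 2, let $l>j$ be least with $s_l=0$. The term of~\eqref{eq:inversions} indexed by $(j,l)$, for the function $g_{1,0}$, gives $D(y)\ge\frac12B^{-j-l}\ge B^{-2l}$. If $g$ has level $5$, then $\theta_g\le g(l)\le l^{5h}B^{-5l}\ll B^{-2l}$.
\end{proof}

\section{Encoding Result}
\label{sec:encode}
Fix $p,\delta\ge1$. From now on, implied constants depend only on $p$ and $\delta$. In particular, they are uniform in $W\in\mathcal W$.

\subsection{Sums of Powers}
Put $h:=2p\delta$. For $k\in\N$, let $\mathcal A_k$ be the set of vectors $\alpha=(\alpha_0,\ldots,\alpha_p)\in\N^{p+1}$ whose entries sum to $k$, and let $\mathcal A:=\mathcal A_0\cup\mathcal A_1\cup\mathcal A_h$. Define
\[
K:=4\cdot h!,\qquad c_i:=K^{(h+1)^i}\quad(0\le i\le p),\qquad
w_\alpha:=\frac{k!}{\alpha_0!\cdots\alpha_p!}\prod_{i=0}^pc_i^{\alpha_i}\quad(\alpha\in\mathcal A_k).
\]
Writing $\bs z^\alpha:=\prod_iz_i^{\alpha_i}$, with $0^0=1$, we have
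\begin{equation}
(c_0z_0+\cdots+c_pz_p)^k=\sum_{\alpha\in\mathcal A_k}w_\alpha\bs z^\alpha .
\label{eq:multinomial}
\end{equation}
For $\alpha\in\mathcal A_h$, the products $\prod_ic_i^{\alpha_i}$ are distinct powers of $K$, and the multinomial coefficients lie between $1$ and $h!$. Hence any two of these weights $w_\alpha$ differ by a factor of at least $4$.

Let $B$ be the least power of two with $B\ge4\max_{\alpha\in\mathcal A}w_\alpha$. Then $B\ge2^{h+1}$ and $c_0+\cdots+c_p\le\frac43c_p\le B/3$. The next lemma is a quantitative form of the uniqueness of digit expansions. It is proved in Appendix~\ref{sec:digits}.

\begin{lemma}
Let $t_\alpha,t'_\alpha\in\{B^m:m\in\Z\}\cup\{0\}$ for $\alpha\in\mathcal A_h$, and suppose that
$\left|\sum_{\alpha\in\mathcal A_h}w_\alpha(t'_\alpha-t_\alpha)\right|\le\eta$.
Then for each $\alpha$, either $t_\alpha=t'_\alpha$ or $\max(t_\alpha,t'_\alpha)\le3\eta$.
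\label{lem:digits}
\end{lemma}

\subsection{Evaluating a Polynomial}
We work in the space $\R^{\mathcal A\times\mathcal G}$, with coordinates $y_{\alpha,g}$. Given a tuple $\bs j=(j_\alpha)_{\alpha\in\mathcal A}$ of switching times in $\{1,2,\ldots\}\cup\{\infty\}$, let $y[\bs j]$ be the point with coordinates $g(j_\alpha)$. We write
\[
J:=j_{\bs 0},\qquad t_\alpha:=B^{-j_\alpha},
\]
with the convention that $j^iB^{-\ell j}=0$ when $j=\infty$. Define linear forms
\[
E_k(y):=y_{\bs0,g_{1,k}}-\sum_{\alpha\in\mathcal A_k}w_\alpha\,y_{\alpha,g_{1,0}}\qquad(k\in\{1,h\}),
\]
so that $E_k(y[\bs j])=J^kB^{-J}-\sum_{\alpha\in\mathcal A_k}w_\alpha t_\alpha$.

Let $\mathcal B:=\{0,\ldots,\delta\}^p$. For $k\le\delta$, the powers $(\bs b\cdot\bs\xi)^k$ with $\bs b\in\mathcal B$ span the homogeneous polynomials of degree $k$. Indeed, if a linear functional $\phi$ annihilates them, then $\phi((\bs b\cdot\bs\xi)^k)$ is a polynomial in $\bs b$ of degree at most $\delta$ that vanishes on $\mathcal B$. It is therefore zero, and so $\phi=0$. Consequently we can write
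\begin{equation}
W(\bs\xi)=\sum_{\bs b\in\mathcal B}\pi_{\bs b}(2\,\bs b\cdot\bs\xi),
\label{eq:ridge}
\end{equation}
where the $\pi_{\bs b}$ are univariate polynomials of degree at most $\delta$, obtained from $W$ by fixed linear maps defined over $\Q$.

Put $\mu:=(p\delta,\delta,\ldots,\delta)\in\mathcal A_h$, and for $\bs b\in\mathcal B$ put
\[
\bs b^{\pm}:=\mu\pm(-b_1-\cdots-b_p,\;b_1,\ldots,b_p)\in\mathcal A_h .
\]
Expand $\pi_{\bs b}(v'-v)=\sum_{i,i'\le\delta}\pi_{\bs b,i,i'}\,v^i(v')^{i'}$, and define the quadratic form
\[
T_W(y):=\sum_{\bs b\in\mathcal B}\ \sum_{i,i'\le\delta}\pi_{\bs b,i,i'}\;y_{\bs b^+,g_{5,i}}\;y_{\bs b^-,g_{5,i'}} .
\]
Its coefficients are linear in $W$, and hence bounded on $\mathcal W$.

We need two properties of $T_W$. First, suppose that $J<\infty$ and that there is $\bs m\in\N^{p+1}$ with $j_\alpha=J-\alpha\cdot\bs m$ for all $\alpha\in\mathcal A_h$. Put $\xi_i:=m_i-m_0$. Then $j_{\bs b^-}+j_{\bs b^+}=2j_\mu$ and $j_{\bs b^-}-j_{\bs b^+}=2\,\bs b\cdot\bs\xi$, so~\eqref{eq:ridge} gives
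\begin{equation}
T_W(y[\bs j])=t_\mu^{10}\,W(\bs\xi).
\label{eq:value}
\end{equation}
Second, we have $g_{5,i}(j)\le1$ and $g_{5,i}(j)\ll B^{-4j}$. Thus for every tuple $\bs j$,
\begin{equation}
|T_W(y[\bs j])|\ll\max_{\bs b\in\mathcal B}\ \min(t_{\bs b^+},t_{\bs b^-})^4 .
\label{eq:size}
\end{equation}

\begin{proposition}
There is a positive integer $\kappa$ such that the following hold for all $W\in\mathcal W$.
\begin{enumerate}
\item If $W$ is nonnegative on $\Z^p$, then $T_W+\kappa(E_1^2+E_h^2)$ is nonnegative at every point $y[\bs j]$.
\item If $W(\bs\xi)<0$ for some $\bs\xi\in\Z^p$, then there are tuples $\bs j$, with $J$ finite and arbitrarily large, such that $j_\alpha\le J$ and $t_\alpha\le J^hB^{-J}$ for all $\alpha\in\mathcal A$, and
\[
E_1(y[\bs j])=E_h(y[\bs j])=0,\qquad T_W(y[\bs j])\le W(\bs\xi)\,B^{-10J}.
\]
\end{enumerate}
\label{prop:arith}
\end{proposition}
\begin{proof}
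We start with Item 1. Fix $\bs j$ and put $\eta:=\max(|E_1(y[\bs j])|,|E_h(y[\bs j])|)$. All coordinates of $y[\bs j]$ lie in $[0,1]$, so $\eta\ll1$. By~\eqref{eq:size}, it suffices to show that either $T_W(y[\bs j])\ge0$ or
\begin{equation}
\min(t_{\bs b^+},t_{\bs b^-})\ll\eta^{1/2}\qquad\text{for all }\bs b\in\mathcal B .
\label{eq:goal}
\end{equation}

\emph{Case (i): $t_{\bs0}\le3\eta$.} This includes the case $J=\infty$. For every $\alpha\in\mathcal A_h$, the definition of $E_h$ gives
\[
t_\alpha\le J^hB^{-J}+\eta\ll t_{\bs0}^{1/2}+\eta\ll\eta^{1/2},
\]
and~\eqref{eq:goal} follows.

In the remaining cases $t_{\bs0}>3\eta$, and in particular $J<\infty$. For $0\le i\le p$, put $m_i:=J-j_\alpha\in\Z\cup\{-\infty\}$, where $\alpha\in\mathcal A_1$ is the vector with $\alpha_i=1$. Dividing $E_1$ by $t_{\bs0}$, we obtain
\[
\Bigl|J-\sum_{i=0}^pc_iB^{m_i}\Bigr|<\frac13 .
\]
The terms with $m_i<0$ contribute at most $(c_0+\cdots+c_p)/B\le1/3$ to the sum. Set $z_i:=B^{m_i}$ if $m_i\ge0$, and $z_i:=0$ otherwise. Then $J-\sum_ic_iz_i$ is an integer of absolute value less than $1$, so $J=\sum_ic_iz_i$. By~\eqref{eq:multinomial},
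\[
E_h(y[\bs j])=\sum_{\alpha\in\mathcal A_h}w_\alpha(t'_\alpha-t_\alpha),
\qquad\text{where }t'_\alpha:=\bs z^\alpha B^{-J}.
\]
Every non-zero $t'_\alpha$ is at least $t_{\bs0}>3\eta$. Lemma~\ref{lem:digits} therefore shows that, for $\alpha\in\mathcal A_h$,
\begin{equation}
t_\alpha=t'_\alpha\ \text{ if }\bs z^\alpha\ne0,
\qquad\text{and}\qquad
t_\alpha\le3\eta\ \text{ if }\bs z^\alpha=0 .
\label{eq:decode}
\end{equation}

\emph{Case (ii): $t_{\bs0}>3\eta$ and some $z_i$ is zero.} Since $\bs b^++\bs b^-=2\mu$ and $\mu_i>0$, one of $\bs b^+,\bs b^-$ has positive $i$-th entry. Hence~\eqref{eq:decode} gives $\min(t_{\bs b^+},t_{\bs b^-})\le3\eta$ for every $\bs b$, and~\eqref{eq:goal} follows.

\emph{Case (iii): $t_{\bs0}>3\eta$ and no $z_i$ is zero.} Now $\bs m\in\N^{p+1}$, and~\eqref{eq:decode} says that $j_\alpha=J-\alpha\cdot\bs m$ for all $\alpha\in\mathcal A_h$. Thus $T_W(y[\bs j])\ge0$ by~\eqref{eq:value}. This completes the proof of Item 1.

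For Item 2, take a large integer $m_0$ and put
\[
m_i:=m_0+\xi_i\ge0\quad(1\le i\le p),\qquad
J:=\sum_{i=0}^pc_iB^{m_i},\qquad
j_\alpha:=J-\alpha\cdot\bs m\quad(\alpha\in\mathcal A).
\]
We have $1\le B^{\alpha\cdot\bs m}\le J^h$. This gives the stated bounds on $j_\alpha$ and $t_\alpha$, and shows that $j_\alpha\ge1$ once $m_0$ is large. Both $E_1$ and $E_h$ vanish by~\eqref{eq:multinomial}. The bound on $T_W$ follows from~\eqref{eq:value}, since $t_\mu\ge B^{-J}$ and $W(\bs\xi)<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:encode}}
Let $f$ be the polynomial~\eqref{eq:f}, with $h$ and $B$ as above and $L:=|\mathcal A|+1$. We label the channels by the elements of $\mathcal A$ and one further symbol $*$.

For $y\in\R^{\mathcal A\times\mathcal G}$, write $y_\alpha:=(y_{\alpha,g})_{g\in\mathcal G}$ and $\mathcal D(y):=\sum_{\alpha\in\mathcal A}D(y_\alpha)$. Given a positive integer $M$, define
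\[
\Psi_W:=M\mathcal D+2\kappa(E_1^2+E_h^2)+T_W .
\]
Then $\Psi_W=\Lambda-\Gamma_W$, where $\Lambda$ is a linear form independent of $W$ and
\[
\Gamma_W(y)=M\|y\|^2-2\kappa\left(E_1(y)^2+E_h(y)^2\right)-T_W(y).
\]
For a tuple $\bs s=(s^{(\alpha)})_{\alpha\in\mathcal A}$ of binary sequences, let $y(\bs s)$ be the point with coordinates $\langle s^{(\alpha)},g\rangle$. The next two claims extend Proposition~\ref{prop:arith} from steps to arbitrary binary sequences.

\begin{claim}
We can choose $M$ so that the following hold for all $W\in\mathcal W$: we have $\Gamma_W(y)\ge\|y\|^2$ for all $y$, and if $W$ is nonnegative on $\Z^p$ then $\Psi_W(y(\bs s))\ge0$ for all $\bs s$.
\label{claim:sound}
\end{claim}
\begin{proof}
The first assertion holds for all large $M$, because the coefficients of $T_W$ are bounded. For the second, put $y:=y(\bs s)$ and $\hat y:=y[\bs j]$, where $\bs j$ is the tuple of switching times of $\bs s$. By Lemma~\ref{lem:switch}(1) we have $\mathcal D(y)\ge0$. The forms $E_k$ involve only coordinates of level $1$, so the same item gives
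\[
E_k(\hat y)^2\le2E_k(y)^2+2E_k(\hat y-y)^2\le2E_k(y)^2+O(\mathcal D(y)).
\]
The form $T_W$ involves only coordinates of level $5$, and all coordinates of $y$ and $\hat y$ lie in $[0,1]$. Thus Lemma~\ref{lem:switch}(2) gives $|T_W(y)-T_W(\hat y)|\ll\mathcal D(y)$. Combining these estimates with Proposition~\ref{prop:arith}(1), we get
\[
0\le T_W(\hat y)+\kappa\left(E_1(\hat y)^2+E_h(\hat y)^2\right)
\le T_W(y)+2\kappa\left(E_1(y)^2+E_h(y)^2\right)+O(\mathcal D(y)).
\]
It remains to take $M$ larger than the last implied constant.
\end{proof}

Fix such an $M$.

\begin{claim}
If $W\in\mathcal W$ and $W(\bs\xi)<0$ for some $\bs\xi\in\Z^p$, then $\Psi_W(y(\bs s))<0$ for some $\bs s$.
\label{claim:complete}
\end{claim}
\begin{proof}
Let $\bs s$ consist of steps whose switching times are given by Proposition~\ref{prop:arith}(2). By Lemma~\ref{lem:switch}(3) we have $\mathcal D(y(\bs s))\ll J^{20h}(J^hB^{-J})^{11}$. Hence
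\[
\Psi_W(y(\bs s))\le W(\bs\xi)B^{-10J}+O\!\left(MJ^{31h}B^{-11J}\right),
\]
which is negative for large $J$.
\end{proof}

We now use the channel $*$ to turn $\Psi_W$ into a quadratic form. In terms of the basis of Proposition~\ref{prop:coords}, define
\[
Z_g:=\frac{X_{*,g}}{g(1)},\qquad
\zeta:=Z_{g_{1,0}},\qquad
Y_{\alpha,g}:=\frac{g(1)\,\zeta-X_{\alpha,g}}2
\qquad(\alpha\in\mathcal A,\ g\in\mathcal G).
\]
The forms $Z_g$ and $Y_{\alpha,g}$ are again a basis of the rational linear forms on $\R^{\deg f}$. For a positive integer $N$, put
\[
Q_W:=\frac{N\|Z\|^2-\zeta\,\Lambda(Y)+\Gamma_W(Y)}{N|\mathcal G|}.
\]
The map $W\mapsto Q_W$ is affine and defined over $\Q$. We have $\Gamma_W(Y)\ge\|Y\|^2$ and $|\zeta\Lambda(Y)|\le\frac12\|\Lambda\|^2\zeta^2+\frac12\|Y\|^2$. Hence every $Q_W$ is positive definite, provided that $N>\frac12\|\Lambda\|^2$.

Let $r\in\{-1,1\}^\N$, and evaluate all forms at $\bs x(r)$. Put $s^{(\alpha)}:=(1-r^{(\alpha)})/2$ for $\alpha\in\mathcal A$, and $y:=y(\bs s)$. Proposition~\ref{prop:coords} gives
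\[
|Z_g|\le1\qquad\text{and}\qquad Y_{\alpha,g}=y_{\alpha,g}-\tfrac12g(1)(1-\zeta).
\]
By the definition of $Q_W$,
\begin{equation}
N|\mathcal G|\,\bigl(1-Q_W(\bs x(r))\bigr)=N\sum_{g\in\mathcal G}(1-Z_g^2)+\zeta\,\Lambda(Y)-\Gamma_W(Y).
\label{eq:final}
\end{equation}

Suppose that $W$ is nonnegative on $\Z^p$. Replacing $r$ by $-r$ does not change $Q_W(\bs x(r))$, so we may assume that $0\le\zeta\le1$. The vectors $y$ and $Y$ are bounded, as are the coefficients of $\Gamma_W$. Hence there is a constant $N_0$, independent of $r$, $W$, and $N$, such that
\[
\left|\zeta\,\Lambda(Y)-\Gamma_W(Y)-\Psi_W(y)\right|\le N_0(1-\zeta).
\]
Moreover $\sum_g(1-Z_g^2)\ge1-\zeta^2\ge1-\zeta$. Fix $N>\max(N_0,\frac12\|\Lambda\|^2)$. Then the right-hand side of~\eqref{eq:final} is at least $\Psi_W(y)$, which is nonnegative by Claim~\ref{claim:sound}. By (F1), the form $Q_W$ is safe.

Suppose instead that $W$ takes a negative value on $\Z^p$. Take $\bs s$ from Claim~\ref{claim:complete}, put $r^{(\alpha)}:=1-2s^{(\alpha)}$, and let $r^{(*)}$ be constantly $1$. Then every $Z_g$ equals $1$ and $Y=y(\bs s)$. The right-hand side of~\eqref{eq:final} is $\Psi_W(y(\bs s))<0$, so $Q_W$ is not safe. \qed

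\section{Conclusion}
\label{sec:conclusion}
For stable recurrences whose roots have positive real powers, linear inequalities on the reachable states can be verified by elementary means. We have shown that a single convex quadratic inequality makes verification undecidable. Since the safe forms are not recursively enumerable, no sound system of effectively checkable certificates, such as a hierarchy of semidefinite relaxations, can establish all of them.

The repeated roots in~\eqref{eq:f} cannot be removed. Suppose that we replace $f$ by $\prod_{\ell=1}^{20}(x^L-B^{-\ell})$. By the proof of Corollary~\ref{cor:gain} and Descartes' rule of signs, a positive definite form then attains its maximum at a sequence of signs that changes at most $19$ times on each channel. The coordinates of the corresponding states are polynomials in a bounded number of powers of $B$. As $B$ is a power of two, safety becomes a sentence about the real field with a predicate for the powers of two, and the theory of this structure is decidable~\cite{vdD}.

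The order of our recurrence is very large, and we have not tried to reduce it. We do not know whether the gain problem is decidable for systems with two outputs. For one output and arbitrary stable $f$, it amounts to comparing $\sum_k|v_k|$ with a given number, for an LRS $(v_k)$. This is the comparison on which the Positivity Problem of~\cite{SW} rests. Our reduction relies on the curvature of the ellipsoid and says nothing about it. The method of~\cite{SW} suggests that what is needed there is a transcendence theorem for LRS with several independent dominant frequencies, which we have not been able to prove.

\appendix
\section{Proof of Lemma~\ref{lem:digits}}
\label{sec:digits}
Discard the indices with $t_\alpha=t'_\alpha$; if none remain, there is nothing to prove. For the others put $q_\alpha:=w_\alpha\max(t_\alpha,t'_\alpha)>0$. Since $B\ge4$,
\[
\tfrac34q_\alpha\le w_\alpha|t'_\alpha-t_\alpha|\le q_\alpha .
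\]
For distinct indices we have $q_\alpha/q_\beta=B^mw_\alpha/w_\beta$ with $m\in\Z$. This ratio is at least $4$ or at most $1/4$. For $m=0$ this is the separation of the weights, and for $m\ne0$ it follows from $1\le w_\alpha,w_\beta\le B/4$. Writing $q$ for the largest $q_\alpha$, we deduce that
\[
\eta\ge\tfrac34q-q\left(\tfrac14+\tfrac1{16}+\cdots\right)=\tfrac5{12}q .
\]
Hence $\max(t_\alpha,t'_\alpha)\le q\le3\eta$ for every remaining index. \qed

\section{Inclusion Checking}
The appendix of~\cite{SW} compares the gains of two planar systems with scalar output. For vector outputs one can ask that the comparison hold in every direction, which is to say that one reachable output set is included in the other.

\begin{theorem}
There is an integer $L$ such that, for $f(x)=(x^L-\frac12)^3$, it is undecidable whether given rational matrices $C,C'$ satisfy $C\mathcal R_f\subseteq C'\mathcal R_f$.
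\label{thm:inclusion}
\end{theorem}
\begin{proof}
By a \emph{basic series} we mean a function $\bs c\mapsto\sum_{k\ge0}2^{-k}|\phi(k,\bs c)|$, where $\phi$ is a polynomial with rational coefficients that is a linear form in $\bs c$ and has degree at most $2$ in $k$. The absolute value of a rational linear form is a basic series. The support function of $C\mathcal R_f$ is $\bs c\mapsto\sum_k|\bs c^\top CA^k\bs e_1|$. By (F2), every sum of at most $L$ basic series is the support function of $C\mathcal R_f$ for a computable rational matrix $C$. Inclusion of compact convex sets is equivalent to inequality of their support functions. So it suffices to show that nonnegativity is undecidable for rational linear combinations of a fixed number of basic series.

Apply Theorem~\ref{thm:DPRM}, write each unknown as a difference of natural numbers, introduce unknowns for subterms, and express products by squares. This turns membership of a given number in the halting set into solvability, in $\xi_1,\ldots,\xi_q\in\N$, of a system of fixed size whose equations have the forms
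\[
\xi_i=a\quad(a\in\N),\qquad \xi_i+\xi_j=\xi_l,\qquad \xi_j=\xi_i^2 .
\]

Put $\rho(v,w):=\frac12(|v|+|w|-|v+w|)$. This equals $\min(|v|,|w|)$ if $vw<0$, and $0$ otherwise. We use real variables $\bs c=(\sigma,\tau,y_1,\ldots,y_q)$, where $y_i$ is intended to be $\xi_i\tau$. Let $\Pi$ be the sum of the following nonnegative functions:
\begin{enumerate}
\item $\sum_{k\ge0}2^{-k}\rho\bigl(y_i-k\tau,\,y_i-(k+1)\tau\bigr)$, for each $i$;
\item $|y_i-a\tau|$ or $|y_i+y_j-y_l|$, for each equation of the first or second form;
\item $\sum_{k\ge0}2^{-k}\sum_{\pm}\rho\bigl(y_i-(k\pm\frac12)\tau,\,y_j-k^2\tau\bigr)$, for each equation $\xi_j=\xi_i^2$.
\end{enumerate}
Define also
\[
\Theta:=\sum_{k\ge0}2^{-k}\rho(k\tau,\sigma-k\tau),\qquad
\Xi:=\rho(\tau,\sigma-\tau)+\sum_{i=1}^q\rho(y_i,\sigma-y_i).
\]
Compute an integer Lipschitz constant $M$ for $32\Pi-\Theta$ with respect to the $\ell_1$ norm, and put $H:=32\Pi-\Theta+M\Xi$. This is a rational combination of a fixed number of basic series. We show that $H$ takes a negative value if and only if the system is solvable.

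Given a solution, set $\tau:=1$, $y_i:=\xi_i$, and $\sigma:=\max(1,\xi_1,\ldots,\xi_q)$. Then $\Pi=\Xi=0$ and $\Theta>0$, so $H<0$.

Suppose that there is no solution. We first consider a point of the cone $\mathcal K$ defined by $\tau,y_1,\ldots,y_q\in[0,\sigma]$. If $\tau=0$ then $\Theta=0$. Otherwise put $\nu:=\sigma/\tau$, so that
\[
\Theta=\tau\sum_{k\ge\lceil\nu\rceil}2^{-k}(k-\nu)\le4\tau2^{-\nu}.
\]
We claim that $\Pi\ge\tau2^{-\nu}/8$. If some $y_i/\tau$ has distance at least $1/8$ from $\Z$, this follows from the term $k=\lfloor y_i/\tau\rfloor\le\nu$ in Item 1. Otherwise let $\xi_i\in\N$ be the integer nearest to $y_i/\tau$, for each $i$. These integers violate some equation. If that equation is linear, then Item 2 contributes at least $5\tau/8$. If it is $\xi_j=\xi_i^2$, consider the term $k=\xi_i\le\nu+1$ in Item 3. The two numbers $y_i-(k\pm\frac12)\tau$ have opposite signs and absolute value at least $3\tau/8$, while $|y_j-k^2\tau|\ge7\tau/8$. This term is therefore at least $2^{-\nu-1}\cdot3\tau/8$. This proves the claim, and hence $32\Pi-\Theta\ge0$ on $\mathcal K$.

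Finally, consider an arbitrary point. Since $H$ is even, we may assume that $\sigma\ge0$. Then $\rho(v,\sigma-v)$ is the distance from $v$ to $[0,\sigma]$, so there is a point of $\mathcal K$ at $\ell_1$ distance $\Xi$ from the given one. By the choice of $M$, we conclude that $H\ge0$.
\end{proof}

\end{document}
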